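\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,mathtools,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\ku}{\mathit{ku}}
\newcommand{\KO}{\mathit{KO}}
\newcommand{\ME}{\mathit{ME}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\MTSpin}{\mathit{MT}\mathrm{Spin}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Br}{\mathrm{Br}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{goal}[equation]{Goal}
\newtheorem*{introA}{Theorem~\ref{main}}
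\newtheorem*{introB}{Corollary~\ref{spin_cor}}
\newtheorem*{introC}{Corollary~\ref{gauss_cor}}
\newtheorem*{introD}{Theorem~\ref{sylow_thm}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{exm}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Descending the Bott spiral]{Descending the Bott spiral: positive scalar curvature for elementary abelian $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Gromov--Lawson--Rosenberg conjecture for elementary abelian $2$-groups of every rank, in every dimension $n\ge5$, with no orientability or spin hypothesis. A closed manifold with such a fundamental group has a metric of positive scalar curvature unless its universal cover is spin and its twisted Rosenberg index is nonzero. The same holds for every finite group whose Sylow $2$-subgroups are elementary abelian and whose other Sylow subgroups are cyclic. We start from Debray--Krulewski--Stehouwer's decomposition of twisted $\ko$-homology into long, short, and Whitney summands. The $16$-fold growth of the long summands forces them to be generated by real projective spaces. We realize the Whitney summands by hypersurfaces in projective bundles, using a bound on the vanishing of polynomials over $\F_2$.
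\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and motivation}
Whether a closed manifold of dimension at least $5$ carries a Riemannian metric of positive scalar curvature (psc) is a question in bordism theory, by the surgery theorem of Gromov--Lawson~\cite{GL80} and Schoen--Yau. The answer depends on whether the manifold is \emph{almost spin}, meaning that its universal cover is spin, or \emph{totally non-spin}, meaning that it is not. An almost spin manifold $M$ need not be spin or even orientable. It still has a Dirac operator, whose index $\alpha(M)$ lies in the real $K$-theory of a twisted group algebra and vanishes if $M$ has a psc metric~\cite{Sto98}. For finite fundamental groups, the \emph{Gromov--Lawson--Rosenberg conjecture} predicts that there are no other obstructions.

\begin{conj}[{Rosenberg~\cite{Ros91}; see also~\cite{RS95}}]\label{GLR}
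Let $M$ be a closed connected manifold of dimension $n\ge5$ with finite fundamental group $\pi$. If $M$ is totally non-spin, it has a psc metric. If $M$ is almost spin, it has a psc metric if and only if $\alpha(M)=0$.
\end{conj}

Gromov--Lawson~\cite{GL80} and Stolz~\cite{Sto92} settled the simply connected case, and Botvinnik--Gilkey--Stolz~\cite{BGS97} proved the conjecture for spin manifolds when $\pi$ has periodic cohomology. The analogous statement for infinite groups is false~\cite{Sch98,JS00}. See~\cite{Sto23} for a survey.

The basic groups without periodic cohomology are the elementary abelian ones, and at the prime $2$ they have been studied by several authors. Let $V=(\Z/2)^r$.
\begin{itemize}
\item The totally non-spin case follows from work of Joachim~\cite{Joa04} and Botvinnik--Rosenberg~\cite{BR05}.
\item Bruner--Greenlees~\cite{BG10} computed $\ko_*(BV)$. Building on this, Malhotra~\cite{Mal11} proved the conjecture for spin manifolds when $r=2$ (jointly with Joachim) and $r=3$. For all $r$ he treated the part of $\ko_*(BV)$ that is visible in periodic $K$-theory.
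\item For almost spin manifolds that are not spin, there are results for cyclic groups by Botvinnik--Gilkey~\cite{BG97} and for pin manifolds with $r=1$ by Botvinnik--Rosenberg~\cite{BR21}. Hebestreit--Joachim~\cite{HJ20} developed the general homotopy-theoretic framework.
\end{itemize}
To our knowledge, the spin case was open for every $r\ge4$, and the almost spin case for every $r\ge 2$. Recent work on other $2$-groups, such as~\cite{BGR24} on $\Z/4\times\Z/4$, treats one group at a time.

\subsection*{Twists and the Bott spiral}
An almost spin manifold with fundamental group $V$ has a class in $\ko_n(X_\xi)$, where $X_\xi$ is the Thom spectrum over $BV$ of a representation $\xi$. Groups of this kind also classify phases of matter. For that purpose, Debray--Krulewski--Stehouwer~\cite{DKS26} computed them for a family of twists $\ME_{\ell,k}$, extending work of Ossa~\cite{Oss89}, Yu~\cite{Yu95}, and Bruner~\cite{Bru14}. Their key idea is that, modulo free modules over the subalgebra $\cA(1)$ of the Steenrod algebra, the cohomology of $\ME_{\ell,k}$ is a shift of one of four small modules. The $\ko$-homology therefore consists of three kinds of summands:
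\begin{itemize}
\item \emph{long summands}, cyclic groups whose order grows by a factor of $16$ every eight degrees (the ``Bott spiral'');
\item \emph{short summands}, copies of $\Z/2$ that survive to periodic $K$-theory; and
\item \emph{Whitney summands}, copies of $\Z/2$ that come from the free modules and are killed by the Bott class.
\end{itemize}
The index detects the short summands and vanishes on the others. To turn this decomposition into a proof of Conjecture~\ref{GLR}, we have three things to do.

\begin{goal}\label{goal1}
Reduce an arbitrary twist to the twists $\ME_{\ell,k}$.
\end{goal}
\begin{goal}\label{goal2}
Represent the long summands by psc manifolds.
\end{goal}
\begin{goal}\label{goal3}
Represent the Whitney summands by psc manifolds.
\end{goal}

The Whitney summands play no role in the physics of~\cite{DKS26}. Here they are the main difficulty: they make up almost all of $\ko_n(X_\xi)$ when $r$ is large, and they include the classes missing from the spin case.

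\subsection*{Main results}
\begin{introA}
Let $M$ be a closed connected manifold of dimension $n\ge5$ whose fundamental group is an elementary abelian $2$-group. Then $M$ has a psc metric if and only if either $M$ is totally non-spin, or $M$ is almost spin and $\alpha(M)=0$.
\end{introA}

For spin manifolds the criterion involves only the classical invariant of Hitchin.

\begin{introB}
A closed connected spin manifold of dimension $n\ge5$ with fundamental group $(\Z/2)^r$ has a psc metric if and only if Hitchin's invariant in $\KO_n$ vanishes for each of its $2^r$ spin structures.
\end{introB}

In general, $w_1(M)$ and $w_2(M)$ determine a quadratic function $\kappa\colon V\to\Z/4$ (Definition~\ref{twist_defn}). If the Gauss sum $\sum_{v}i^{\kappa(v)}$ is nonzero, its argument is $\Br(\kappa)\pi/4$ for some $\Br(\kappa)\in\Z/8$, the \emph{Brown invariant}~\cite{Bro72}. Call the pair $(\kappa,n)$ \emph{exceptional} if the Gauss sum is nonzero and $n+\Br(\kappa)\equiv1,2\bmod8$.

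\begin{introC}
Let $M$ be as in Theorem~\ref{main} and almost spin, and suppose $(\kappa,n)$ is not exceptional. Then $M$ has a psc metric if and only if the $\widehat A$-genus of its universal cover vanishes. In particular, it has one if $M$ is nonorientable or $4\nmid n$.
\end{introC}

\begin{introD}
Conjecture~\ref{GLR} holds for every finite group whose Sylow $2$-subgroups are elementary abelian and whose Sylow subgroups at odd primes are cyclic.
\end{introD}

This includes $\mathrm{SL}_2(\F_{2^s})$ for all $s$, $\mathrm{PSL}_2(\F_p)$ for primes $p\equiv\pm3\bmod8$, and Janko's group $J_1$.

We meet the three goals as follows.
\begin{itemize}
\item \textbf{Running the spiral map backwards.} Every torsion class lifts through the spiral map $X_\xi\wedge\ME_{0,1}\to\Sigma X_\xi$ of~\cite{DKS26} (Proposition~\ref{lift}). The twist on the domain is nonorientable, and such twists can be diagonalized. This answers Goal~\ref{goal1}.
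\item \textbf{Descending the spiral.} In high degrees, a cohomology calculation shows that real projective spaces generate the long summands. The $16$-fold growth carries this statement down to all degrees (Theorem~\ref{long_thm}), answering Goal~\ref{goal2}.
\item \textbf{Working six degrees higher.} Whitney classes in degree $n$ are the image of a natural map from $H_{n+6}(X_\xi;\Z/2)$. So for Goal~\ref{goal3} it is enough to find psc transfer maps that are jointly surjective on homology in degree $n+6$. We construct one for each nonzero $v\in V$. A cohomology class killed by all of them is a polynomial vanishing to high order at every point of $\F_2^r$, and this forces its degree to be at most $10$ (Theorem~\ref{injective}). Thus the method covers all $n\ge5$, whatever the rank and the twist.
\end{itemize}
The use of transfer maps to produce psc manifolds is due to Stolz~\cite{Sto92}, and real projective bundles were used for this group by Joachim~\cite{Joa04} and Malhotra~\cite{Mal11}. Our transfers use Milnor-type hypersurfaces in projective bundles. These are not fiber bundles, so we construct their metrics by hand.

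\subsection*{Outline}
In \S\ref{s:bordism} we describe twists and recall the bordism theorem and the index. In \S\ref{s:transfer} we construct the transfer maps and compute them on cohomology. In \S\ref{s:ko} we find generators for the relevant part of twisted $\ko$-homology. In \S\ref{s:lift} we lift to bordism and prove the main theorems.

\section{Twisted spin bordism and the index}\label{s:bordism}
We classify twists in \S\ref{ss:twists}, review the relation between psc metrics and bordism in \S\ref{ss:positive}, and extract what we need from the vanishing of the index in \S\ref{ss:index}. Manifolds are smooth, and (co)homology has $\Z/2$ coefficients unless we say otherwise.

\subsection{Twists of elementary abelian $2$-groups}\label{ss:twists}
Let $V$ be an elementary abelian $2$-group of rank $r$, so that $H^*(BV)=\F_2[x_1,\dots,x_r]$. We identify $v\in V$ with a homomorphism $\Z/2\to V$, and a representation with its associated bundle over $BV$. Let $\sigma$ be the sign representation of $\Z/2$.

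\begin{defn}\label{twist_defn}
Let $\xi$ be a virtual real representation of $V$ of dimension $d$, and let $X_\xi\coloneqq(BV)^{\xi-d}$, with Thom class $U\in H^0(X_\xi)$. A \emph{$\xi$-manifold} is a manifold $N$ with a map $f\colon N\to BV$ and a spin structure on $TN\oplus f^*\xi$. Their bordism groups are $\Omega_n^\xi=\pi_n(\MTSpin\wedge X_\xi)$.

Define $\kappa=\kappa_\xi\colon V\to\Z/4$ by letting $\kappa(v)$ be the virtual dimension of the $(-1)$-eigenspace of $v$ on $\xi$, modulo $4$.
\end{defn}

For $V=\Z/2$ we write $X_a\coloneqq X_{a\sigma}$. As in~\cite{DKS26}, let $\ME_{\ell,k}\coloneqq X_1^{\wedge\ell}\wedge X_{-1}^{\wedge k}$.

\begin{lem}\label{twists}\hfill
\begin{enumerate}
\item Every element of $H^1(BV)\times H^2(BV)$ is $(w_1(\xi),w_2(\xi))$ for an actual representation $\xi$.
\item $\kappa_\xi=\kappa_{\xi'}$ if and only if $\xi$ and $\xi'$ have the same $w_1$ and $w_2$. In that case there are compatible Thom isomorphisms $R\wedge X_\xi\simeq R\wedge X_{\xi'}$ of $R$-modules for $R=\MTSpin,\ko$.
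\item Suppose $w_1(\xi)\ne0$. Then $V$ has a basis, with coordinate characters $\sigma_1,\dots,\sigma_r$, for which $\kappa_\xi$ is the function associated to $\sum a_i\sigma_i$. Here $a_i\in\{0,\pm1,2\}$, $a_1$ is odd, and at most one $a_i$ equals $2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $L_x$ for the character with $w_1=x$. The representations $L_x\oplus L_y\oplus L_{x+y}$ have $w_1=0$ and $w_2=x^2+xy+y^2$. These classes span $H^2(BV)$, and adding one more character gives (1).

For (2), we have $w(v^*\xi)=(1+x)^{\kappa(v)}$ in degrees at most $2$. This determines $\kappa(v)$, and classes in $H^{\le2}(BV)$ are detected on cyclic subgroups. If $w_1$ and $w_2$ agree, then $\xi-\xi'$ is spin.

For (3), write $\xi=\sum_xn_xL_x$ and set $b(u,v)\coloneqq\sum_xn_xx(u)x(v)\in\F_2$. This is a symmetric bilinear form, and
\[
\kappa(u+v)=\kappa(u)+\kappa(v)+2b(u,v),\qquad b(v,v)\equiv\kappa(v)\equiv w_1(\xi)(v)\bmod2.
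\]
Since $b$ is not alternating, a complement to its radical has an orthonormal basis~\cite{Alb38}, and $\kappa$ is odd on the vectors of this basis. On the radical, $\kappa$ is a homomorphism to $\{0,2\}$, so the radical has a basis with at most one vector where $\kappa=2$. Let $a_i$ be the values of $\kappa$ on the combined basis.
\end{proof}

\subsection{Positive bordism classes}\label{ss:positive}
Let $B\to B\mathrm O$ be a tangential structure. A class in $\Omega_n^B$ is \emph{positive} if it has a representative with a psc metric. The positive classes form a subgroup. A class is \emph{positive at $p$} if its image in $\Omega_n^B\otimes\Z_{(p)}$ lies in the localization of this subgroup. A class is positive if and only if it is positive at every prime.

\begin{thm}[{Bordism theorem~\cite{GL80}, \cite[Theorem 3.3]{RS94}, \cite[\S2.1]{HJ20}}]\label{bordism_thm}
Let $M$ be a closed $B$-manifold of dimension at least $5$ whose structure map $M\to B$ is $2$-connected. If $[M]$ is positive, then $M$ has a psc metric.
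\end{thm}

Suppose $\pi_1(M)=V$, and let $u\colon M\to BV$ classify the universal cover $\widetilde M$. If $M$ is almost spin, then $w_1(M)$ and $w_2(M)$ are pulled back from unique classes on $BV$. By Lemma~\ref{twists}, there is an actual representation $\xi$ with $TM\oplus u^*\xi$ spin, and $\kappa_\xi$ depends only on $M$. The map $M\to B\Spin\times BV$ is $2$-connected, so Theorem~\ref{bordism_thm} applies to $[M]\in\Omega_n^\xi$.

\begin{thm}[Stolz]\label{stolz}\hfill
\begin{enumerate}
\item Every class in the kernel of $\Omega_n^\Spin\to\KO_n$ is positive.
\item For a representation $\xi$ of $V$, every class in the kernel of the Atiyah--Bott--Shapiro map $\Omega_n^\xi\to\ko_n(X_\xi)$ is positive at $2$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is the main result of~\cite{Sto92}. By~\cite{Sto94}, for any space $T$ the kernel of $\Omega_*^\Spin(T)\to\ko_*(T)$ is $2$-locally represented by $\HP^2$-bundles with isometric structure group, with the map to $T$ factoring through the base. Take $T$ to be the Thom space of $\xi$, and make the map from the base transverse to the zero section. The preimage of the zero section in the total space represents the corresponding class in $\Omega_n^\xi$. It is again an $\HP^2$-bundle, so it has a psc metric.
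\end{proof}

The next lemma is the argument of Kwasik--Schultz~\cite[Proposition 1.5]{KS90}, stated for general tangential structures.

\begin{lem}\label{KS}
Let $B$ be connected and of finite type, and let $B'\to B$ be a finite cover of degree prime to $p$. Let $M$ be a closed $B$-manifold and $M'$ the induced cover. If $[M']\in\Omega_n^{B'}$ is positive at $p$, so is $[M]$.
\end{lem}
\begin{proof}
The transfer followed by the projection is a self-map $e$ of the Thom spectrum of $B$. On integral homology it is multiplication by the degree, so it is a $p$-local equivalence. It preserves positive classes. It therefore induces a surjective endomorphism of the finitely generated $\Z_{(p)}$-module $(\Omega_n^B/\text{positive classes})\otimes\Z_{(p)}$, and such an endomorphism is injective. By hypothesis it kills $[M]$.
\end{proof}

\subsection{The index}\label{ss:index}
Let $M$ be almost spin with finite fundamental group $\pi$. The lifts of the deck transformations to the spinor bundle of $\widetilde M$ form a central extension of $\pi$ by $\{\pm1\}$, graded by $w_1(M)$. This is a supergroup in the terminology of~\cite{Sto98}, and a fermionic group in that of~\cite{DKS26}. The kernel of the Clifford-linear Dirac operator on $\widetilde M$ is a graded module over the Clifford algebra and the twisted group algebra, and $\alpha(M)$ is its class in $K$-theory. The Lichnerowicz formula shows that $\alpha(M)=0$ if $M$ has a psc metric. Restricting the group action shows that if $\alpha(M)=0$, then $\alpha(M')=0$ for every connected cover $M'$.

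For $\pi=V$ we use the standard description of $\alpha$ by an assembly map~\cite{Sto98,HJ20}. Let $\xi$ be an actual representation of dimension $d$ as above. Equivariant Bott periodicity~\cite{Kas80} identifies the target of $\alpha$ with $\widetilde{\KO}{}^V_{n+d}(S^\xi)$, and $\alpha$ is then the composition
\begin{equation}\label{assembly}
\Omega_n^\xi\longrightarrow\ko_n(X_\xi)\longrightarrow\KO_n(X_\xi)\cong\widetilde{\KO}{}^V_{n+d}(EV_+\wedge S^\xi)\longrightarrow\widetilde{\KO}{}^V_{n+d}(S^\xi).
\end{equation}
The last map is induced by $EV\to\mathrm{pt}$. The untwisted case of the following lemma is due to Rosenberg and Stolz~\cite{Ros91,RS95}.

\begin{lem}\label{divisible}
If $\alpha(M)=0$, then the class of $M$ in $\KO_n(X_\xi)$ is divisible by $2$.
\end{lem}
\begin{proof}
We claim that $\widetilde{\KO}{}^V_*(Y)$ is a $\Z[1/2]$-module for every based $V$-complex $Y$ that is nonequivariantly contractible. Induct on $r$; the case $r=0$ is clear. Choose a nontrivial character $L$, with kernel $V'$, and consider the cofiber sequence
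\[
S(\infty L)_+\wedge Y\longrightarrow Y\longrightarrow S^{\infty L}\wedge Y.
\]
The sphere $S(\infty L)$ has cells of type $V/V'$, so the claim holds for the first term by induction. By the Thom isomorphism for the spin representation $8L$~\cite{Ati68}, the homology of the third term is obtained from that of $Y$ by inverting the Euler class of $8L$. This class is the difference of the half-spin representations, $\pm8(1-L)$, and inverting it inverts $2$. This proves the claim.

Now take $Y$ to be the cofiber of $EV_+\wedge S^\xi\to S^\xi$. The kernel of the last map in~\eqref{assembly} is a quotient of $\widetilde{\KO}{}^V_{n+d+1}(Y)$, so it is $2$-divisible.
\end{proof}

\section{Transfer maps from hypersurfaces}\label{s:transfer}
In this section we construct the psc manifolds that will represent the Whitney summands. We build the metrics in \S\ref{ss:metrics}, assemble the manifolds into maps of spectra in \S\ref{ss:maps}, and prove in \S\ref{ss:poly} that these maps are jointly injective on cohomology above degree $10$.

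\subsection{Metrics on Milnor hypersurfaces}\label{ss:metrics}
Let $E\to B$ be a real vector bundle of rank $q+1$ over a closed manifold, let $A\to B$ be a line bundle, and let $s$ be a section of $\Hom(E,A)$ transverse to zero. Write $\Lambda\to P(E)$ for the tautological line bundle. Then $s$ restricts to a transverse section of $\Hom(\Lambda,A)$, with zero set
\[
N_s\coloneqq\{\lambda\in P(E): s|_\lambda=0\}.
\]
The fiber of $N_s\to B$ is $\RP^{q-1}$ where $s\ne0$, and it jumps to $\RP^q$ where $s=0$.

\begin{prop}\label{psc_hypersurface}
If $q\ge3$ and $n\coloneqq\dim N_s\ge3$, then $N_s$ has a psc metric.
\end{prop}

We first study the local model near the singular fibers.

\begin{lem}\label{model}
Give $\mathcal H\coloneqq\{(y,e)\in\R^{q+1}\times S^q:\langle y,e\rangle=0\}$ the metric induced from the product metric. Its scalar curvature is
\[
\scal_{\mathcal H}=(q-1)(q-2)-\frac{2}{(1+|y|^2)^2}.
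\]
\end{lem}
\begin{proof}
Let $\rho^2=1+|y|^2$. Along $\mathcal H$, the function $\langle y,e\rangle$ has gradient $(e,y)$, of length $\rho$. Its Hessian sends the pair $(y',e'),(y'',e'')$ to $\langle y',e''\rangle+\langle y'',e'\rangle$.

By continuity we may assume $y\ne0$. Put $\hat y=y/|y|$, and choose an orthonormal basis $w_1,\dots,w_{q-1}$ of $\{y,e\}^\perp\subset\R^{q+1}$. The tangent space of $\mathcal H$ has an orthonormal basis consisting of the pairs $(w_i,0),(0,w_i)$ and the pair $(\hat y,0),\rho^{-1}(-|y|e,\hat y)$. The second fundamental form is block diagonal with respect to these pairs. Its eigenvalues are $\pm\rho^{-1}$ on each of the first $q-1$ pairs and $\pm\rho^{-2}$ on the last, so the mean curvature vanishes.

The ambient scalar curvature is $q(q-1)$, and the ambient Ricci curvature in the normal direction is $(q-1)|y|^2\rho^{-2}$. The Gauss equation gives
\[
\scal_{\mathcal H}=q(q-1)-2(q-1)|y|^2\rho^{-2}-2(q-1)\rho^{-2}-2\rho^{-4}=(q-1)(q-2)-2\rho^{-4}.\qedhere
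\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{psc_hypersurface}]
Let $\mathcal L\coloneqq-c_n\Delta+\scal$, where $c_n=4(n-1)/(n-2)$. It suffices to find a metric on $N_s$ and a function $u>0$ with $\mathcal Lu>0$, since rescaling the metric by $u^{4/(n-2)}$ then gives psc.

Fix a compactly supported smooth function $\chi$ on $[0,\infty)$ with $\chi(z)=-z$ near $0$. On $\mathcal H$, consider $u=C+\chi(|y|^2)$. Both $\scal_{\mathcal H}$ and $\Delta u$ are functions of $|y|$, by $\mathrm O_{q+1}$-symmetry. Along $y=0$ we have $-\Delta u=2q$. By Lemma~\ref{model}, $\scal_{\mathcal H}\ge0$, and $\scal_{\mathcal H}$ has a positive lower bound on each set $|y|\ge\delta>0$. We can therefore fix $C$ so large that $u\ge1$ and $\mathcal Lu\ge1$ on $\mathcal H$.

Choose metrics and metric connections on $E$ and $A$. Choose a metric $g$ on $B$ for which $\nabla s\colon T_bB\to\Hom(E_b,A_b)$ is a Riemannian submersion at each zero $b$ of $s$. Give $P(E)$ the connection metric that is $\varepsilon^{-2}g$ horizontally and round of curvature $1$ on the fibers. Give $N_s$ the induced metric, and put $u_\varepsilon\coloneqq C+\chi(|s|^2/\varepsilon^2)$.

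We claim that $\mathcal Lu_\varepsilon>0$ for small $\varepsilon$. If not, there are $\varepsilon_i\to0$ and points of $N_s$, lying over $b_i\in B$, where $\mathcal Lu_{\varepsilon_i}\le0$. Use the coordinates $w\mapsto\exp_{b_i}(\varepsilon_iw)$, trivialize $E$ and $A$ by radial parallel transport, and pass to the double cover of the fibers. The ambient metrics converge smoothly on compact sets to the product metric on $\R^{\dim B}\times S^q$. Also
\[
s(\exp_{b_i}(\varepsilon_iw))=s(b_i)+\varepsilon_i\nabla_ws+O(\varepsilon_i^2)
\]
on compact sets, together with all derivatives in $w$. After passing to a subsequence, there are two cases.
\begin{enumerate}
\item $|s(b_i)|/\varepsilon_i\to\infty$. Then $s/|s(b_i)|$ converges to a constant unit covector. The hypersurfaces converge smoothly to $\R^{\dim B}\times S^{q-1}$, and $u_{\varepsilon_i}$ is eventually equal to $C$ on each compact set. So $\mathcal Lu_{\varepsilon_i}\to C(q-1)(q-2)>0$.
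\item $|s(b_i)|/\varepsilon_i$ is bounded. Then $b_i$ converges to a zero of $s$, and $s/\varepsilon_i$ converges to an affine Riemannian submersion $y\colon\R^{\dim B}\to\R^{q+1}$. The limiting equation $\langle y,e\rangle=0$ is regular. So the hypersurfaces converge smoothly to the product of $\mathcal H$ with a Euclidean space, and $u_{\varepsilon_i}\to u$. The limit of $\mathcal Lu_{\varepsilon_i}$ is at least $1$.
\end{enumerate}
Both cases contradict the choice of the points.
\end{proof}

\subsection{The transfer maps}\label{ss:maps}
Fix $\xi$, of dimension $d$.

\begin{defn}
For $v\in V$, let $q(v)$ be the element of $\{3,4,5,6\}$ congruent to $-\kappa(v)$ modulo $4$. For $v\ne0$ and $p\in H^*(BV)$, let $\deg_vp$ be the degree of the polynomial $p(x+zv)$ in the indeterminate $z$.
\end{defn}

\begin{prop}\label{transfer}
For each nonzero $v\in V$ there are a connective Thom spectrum $Y_v$ of finite type and $R$-module maps $\tau_v\colon R\wedge Y_v\to R\wedge X_\xi$, for $R=\MTSpin,\ko$, compatible with the Atiyah--Bott--Shapiro map and with the following properties.
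\begin{enumerate}
\item The image of $\tau_v$ in $\Omega_n^\xi$ consists of positive classes for $n\ge3$.
\item If the induced map $\tau_v^*\colon H^*(X_\xi)\to H^*(Y_v)$ kills $pU$, then $\deg_vp\le q(v)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $q=q(v)$. Split $V=V'\times\langle v\rangle$, and write $\xi=\xi_++\sigma\otimes\xi_-$ with $\xi_\pm$ virtual representations of $V'$. Then $\dim\xi_-\equiv\kappa(v)\bmod4$. Let $B\coloneqq BV'\times B\Z/2\times B\Z/2$. Let $\Lambda_1,\Lambda_2$ be the line bundles on the last two factors, with first Stiefel--Whitney classes $y_1,y_2$. Define bundles on $B$ by
\[
E\coloneqq\Lambda_1\oplus\Lambda_2\oplus\R^{q-1},\quad A\coloneqq\det E\otimes\det\xi_-,\quad G\coloneqq E-A+\xi_-,\quad\eta\coloneqq G+\xi_+-1,
\]
and let $Y_v\coloneqq B^{\eta-d}$.

Let $\varpi\colon P(E)\to B$ be the projection, $\Lambda$ the tautological line bundle, and $t=w_1(\Lambda)$. The projection to $BV'$ and the class $t$ define a map $f\colon P(E)\to BV$. The vertical tangent bundle of $\varpi$ is stably $\Lambda\otimes E-1$. Compose the Pontrjagin--Thom transfer of $\varpi$ with the zero section of $\Lambda\otimes A$ to get
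\begin{equation}\label{PT}
B^{\eta-d}\longrightarrow P(E)^{\eta-\Lambda\otimes E+1-d}\longrightarrow P(E)^{\eta-\Lambda\otimes(E-A)+1-d}.
\end{equation}
The last virtual bundle equals $f^*\xi-d+(G-\Lambda\otimes G)$.

The rank $g=q+\dim\xi_-$ of $G$ is divisible by $4$, and $w_1(G)=0$. Hence
\[
w_1(\Lambda\otimes G)=gt=0,\qquad w_2(\Lambda\otimes G)=w_2(G)+\tbinom g2t^2=w_2(G),
\]
so $G-\Lambda\otimes G$ is spin. Choose a spin structure on it. Define $\tau_v$ by smashing~\eqref{PT} with $R$, applying the Thom isomorphism for this bundle, and then applying $f$.

On bordism, $\tau_v$ sends a manifold $B_0\to B$ to the zero set of any transverse section of $\Lambda\otimes A$ over $P(E|_{B_0})$. We may take this zero set to be $N_s$, so (1) follows from Proposition~\ref{psc_hypersurface}.

On cohomology, up to Thom isomorphisms, $\tau_v^*$ is
\[
p\longmapsto\varpi_!\bigl(f^*p\cdot(t+y_1+y_2+w_1(\xi_-))\bigr).
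\]
We have $\varpi_!(t^{q+i})=\overline w_i(E)=h_i$, the complete symmetric polynomial of degree $i$ in $y_1,y_2$, which is zero for $i<0$. Write $p=\sum_{j\le J}p_jt^j$ with $p_j\in H^*(BV')$ and $p_J\ne0$, so that $J=\deg_vp$. Suppose $i\coloneqq J-q+1\ge2$. The component of $\tau_v^*(pU)$ of degree $i$ in $y_1,y_2$ is
\[
p_J\bigl(h_i+(y_1+y_2)h_{i-1}\bigr)=p_J\,y_1y_2\,h_{i-2}\ne0.
\]
This proves (2).
\end{proof}

\subsection{Polynomials that vanish to high order}\label{ss:poly}
The \emph{multiplicity} $\operatorname{mult}(p,v)$ of a polynomial at a point is the largest $j$ such that $p$ lies in the $j$th power of the maximal ideal of that point. We use the Schwartz--Zippel lemma with multiplicities.

\begin{lem}[Dvir--Kopparty--Saraf--Sudan~\cite{DKSS13}]\label{SZ}
If $p\in\F_2[x_1,\dots,x_r]$ is nonzero of degree $m$, then $\sum_{v\in\F_2^r}\operatorname{mult}(p,v)\le 2^{r-1}m$.
\end{lem}

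\begin{lem}\label{average}
The average of $q(v)$ over $v\in V$ is at most $11/2$.
\end{lem}
\begin{proof}
If $w_1(\xi)\ne0$, then $\kappa$ is odd on half of $V$, and there $q\le5$. The average is at most $(5+6)/2$.

If $w_1(\xi)=0$, then $\kappa(v)=2w_2(\xi)(v)$. The function $1+w_2(\xi)$ has degree at most $2$ and is nonzero at the origin. By the minimum distance of the Reed--Muller code, it is nonzero on at least a quarter of $V$, and there $q=4$. The average is at most $(4+3\cdot6)/4=11/2$.
\end{proof}

\begin{thm}\label{injective}
For $m\ge11$, the map $(\tau_v^*)\colon H^m(X_\xi)\to\bigoplus_{v\ne0}H^m(Y_v)$ is injective.
\end{thm}
\begin{proof}
Let $pU$ be a nonzero element of the kernel; in particular $r\ge1$. Fix $v\ne0$. By Proposition~\ref{transfer}, $p=\sum_{j\le q(v)}p_jt^j$, where $p_j$ is homogeneous of degree $m-j$ in linear forms that vanish at $v$. Hence $\operatorname{mult}(p,v)\ge m-q(v)$. Also $\operatorname{mult}(p,0)=m$ and $q(0)=4$. Lemmas~\ref{SZ} and~\ref{average} give
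\[
2^{r-1}m\ \ge\ 2^rm-\sum_{v\ne0}q(v)\ \ge\ 2^rm-\tfrac{11}2\cdot2^r+4.
\]
Thus $m<11$.
\end{proof}

\section{Computations over $\ko$}\label{s:ko}
The aim of this section is Theorem~\ref{generation}, which gives generators for the classes that the index fails to detect. After some generalities in \S\ref{ss:gen}, we describe Whitney classes functorially in \S\ref{ss:whitney}. We compute $\ko_*(X_\xi)$ for nonorientable twists in \S\ref{ss:nonor}, find generators for the long summands in \S\ref{ss:descend}, and treat all twists in \S\ref{ss:all}. \textbf{Throughout this section everything is localized at $2$.}

\subsection{Generalities}\label{ss:gen}
Let $\beta\in\ko_8$ be the Bott class, so that $\KO_*(X)=\ko_*(X)[\beta^{-1}]$. For a $\ko$-module $\mathcal M$, let $H_\ko^*(\mathcal M)\coloneqq\pi_{-*}\mathrm{Map}_\ko(\mathcal M,H\Z/2)$. This is a module over $H^*_\ko(H\Z/2)\cong\cA(1)=\langle\Sq^1,\Sq^2\rangle$, and $H_\ko^*(\ko\wedge X)\cong H^*(X)$. A map of bounded below $\ko$-modules of finite type is an equivalence if it is an isomorphism on $H_\ko^*$. In particular, if $H^*_\ko(\mathcal M)$ is free, then $\mathcal M$ is a sum of shifts of $H\Z/2$. See~\cite[\S5.1]{DKS26}.

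Let $Q_0=\Sq^1$ and $Q_1=\Sq^1\Sq^2+\Sq^2\Sq^1$. These operations are derivations of square zero, and their homologies satisfy a K\"unneth formula. A bounded below $\cA(1)$-module is free if and only if it is both $Q_0$-acyclic and $Q_1$-acyclic~\cite{AM71}. Hence \emph{the tensor product of a $Q_0$-acyclic module and a $Q_1$-acyclic module is free}, if both are bounded below. In $H^*(X_a)$ we have
\begin{equation}\label{Qformula}
Q_0(x^jU)=(j+a)x^{j+1}U,\qquad Q_1(x^jU)=(j+a)x^{j+3}U.
\end{equation}
In general $Q_0U=w_1(\xi)U$. By the K\"unneth formula, $H^*(X_\xi)$ is $Q_0$-acyclic if $w_1(\xi)\ne0$, and otherwise its $Q_0$-homology is spanned by $U$.

The top class of $\cA(1)$ is $\Theta\coloneqq\Sq^2\Sq^2\Sq^2=\Sq^2Q_0Q_1$, in degree $6$.

\subsection{Whitney classes}\label{ss:whitney}
Davis--Mahowald~\cite{DM81} constructed a finite spectrum $A_1$ whose cohomology is free of rank one over $\cA(1)$. Thus $\ko\wedge A_1\simeq H\Z/2$ as $\ko$-modules.

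\begin{defn}
For a $\ko$-module $\mathcal M$, collapsing $A_1$ to its top cell gives a natural map
\[
\omega\colon\pi_{n+6}(H\Z/2\wedge_\ko\mathcal M)\cong\pi_{n+6}(A_1\wedge\mathcal M)\longrightarrow\pi_n(\mathcal M).
\]
Let $W_n(\mathcal M)$ be its image; we call its elements \emph{Whitney classes}. Write $W_n(X)\coloneqq W_n(\ko\wedge X)$, which is the image of a map $H_{n+6}(X)\to\ko_n(X)$.
\end{defn}

\begin{lem}\label{W}
Let $\mathcal M$ be bounded below and of finite type.
\begin{enumerate}
\item Maps of $\ko$-modules preserve Whitney classes, and $\beta W_*(\mathcal M)=0$.
\item If $p\in H_\ko^n(\mathcal M)$ and $\Theta p=0$, then $p$ vanishes on $W_n(\mathcal M)$.
\item Suppose $\mathcal M\simeq\overline{\mathcal M}\vee K$, where $K$ is a sum of shifts of $H\Z/2$ and $\beta$ acts injectively on $\pi_*\overline{\mathcal M}$. Then $W_*(\mathcal M)=\pi_*K$.
\end{enumerate}
\end{lem}
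\begin{proof}
Part (1) holds because $\omega$ is natural and $\ko_*$-linear, and $\beta$ acts by zero on its domain.

For $\mathcal M=H\Z/2$, the map $\omega\colon H_6(A_1)\to\Z/2$ is an isomorphism. Its domain is dual to $H_\ko^6(H\Z/2)=\{0,\Theta\}$. Naturality with respect to $p\colon\mathcal M\to\Sigma^nH\Z/2$ gives $\langle p,\omega y\rangle=\langle\Theta p,y\rangle$, proving (2). The same calculation shows $W_*(K)=\pi_*K$, and $W_*(\overline{\mathcal M})=0$ by (1). This proves (3).
\end{proof}

By (3), our Whitney classes are the elements of the Whitney summands of~\cite{DKS26} for the modules considered there. We can now answer Goal~\ref{goal3}.

\begin{thm}\label{whitney_thm}
For $n\ge5$, every class in $W_n(X_\xi)$ is the image of a class in $\Omega_n^\xi\otimes\Z_{(2)}$ that is positive at $2$.
\end{thm}
\begin{proof}
Let $Y=\bigvee_{v\ne0}Y_v$. By Theorem~\ref{injective}, the $\ko$-module map $(\tau_v)\colon\ko\wedge Y\to\ko\wedge X_\xi$ induces a surjection $H_{n+6}(Y)\to H_{n+6}(X_\xi)$. By naturality of $\omega$, the image of $\ko_n(Y)$ contains $W_n(X_\xi)$. The map $\MTSpin\to\ko$ has a $2$-local section~\cite{ABP67}, so $\pi_n(\MTSpin\wedge Y)\to\ko_n(Y)$ is surjective. Now apply Proposition~\ref{transfer}(1).
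\end{proof}

\subsection{Nonorientable twists}\label{ss:nonor}
Here is the input we take from~\cite{DKS26}.

\begin{thm}[{Debray--Krulewski--Stehouwer~\cite[\S5.2, \S6.3.1]{DKS26}}]\label{DKS}
Let $(\ell,k)\ne(0,0)$, and let $R$ be $\ko$ or $\ku$. There is an $R$-module splitting $R\wedge\ME_{\ell,k}\simeq\overline{\mathcal M}\vee K$, where $K$ is a sum of shifts of $H\Z/2$ and the Bott class acts injectively on $\pi_*\overline{\mathcal M}$. Moreover:
\begin{enumerate}
\item Let $R=\ko$. If $n\equiv k-\ell-1\bmod4$, then $\pi_n\overline{\mathcal M}$ is a finite cyclic group, and if it is nonzero, then $|\pi_{n+8}\overline{\mathcal M}|=16\,|\pi_n\overline{\mathcal M}|$. If $n\equiv k-\ell+1$ or $k-\ell+2\bmod8$, then $|\pi_n\overline{\mathcal M}|\le2$. The other homotopy groups vanish.
\item If $R=\ko$ and $(\ell,k)=(0,1)$, then $K=0$ and $\pi_{4j}\overline{\mathcal M}\ne0$ for all $j\ge0$.
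\item Let $R=\ku$. Then $\pi_{\ell+k-1+2j}\overline{\mathcal M}\cong\Z/2^{j+1}$ for $j\ge0$, and the other homotopy groups vanish.
\end{enumerate}
\end{thm}

The $\ku$-module case enters through the following lemma.

\begin{lem}\label{complex}
For $(\ell,k)\ne(0,0)$, the $\ko$-module $\ko\wedge X_2\wedge\ME_{\ell,k}$ is the sum of $\ku\wedge\ME_{\ell,k}$ and shifts of $H\Z/2$.
\end{lem}
\begin{proof}
Since $2\sigma$ is complex, its Thom class defines a $\ko$-module map $\ko\wedge X_2\to\ku$. The module $H_\ko^*(\ku)$ has basis $1,\Sq^2$, and these classes pull back to $U$ and $x^2U$. By~\eqref{Qformula}, they are a basis of the $Q_1$-homology of $H^*(X_2)$. So the pullback is injective with $Q_1$-acyclic cokernel.

After smashing with $\ME_{\ell,k}$, whose cohomology is $Q_0$-acyclic, the pullback is injective with free cokernel. Lift a basis of the cokernel to obtain a map from $\ko\wedge X_2\wedge\ME_{\ell,k}$ to a sum $K$ of shifts of $H\Z/2$. The combined map to $(\ku\wedge\ME_{\ell,k})\vee K$ is an isomorphism on $H_\ko^*$.
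\end{proof}

For the rest of this subsection and the next, assume $w_1(\xi)\ne0$. By Lemma~\ref{twists}, we may take $\xi=\sum a_i\sigma_i$. Let $\ell$ and $k$ be the numbers of $a_i$ equal to $1$ and $-1$, and let $I_0\coloneqq\{i:a_i=0\}$.

\begin{defn}
We say $\xi$ has \emph{complex type} if some $a_i$ equals $2$, and \emph{real type} otherwise. A degree $n$ is \emph{long} if $n\equiv k-\ell-1$ modulo $4$ (real type) or modulo $2$ (complex type). It is \emph{short} if $\xi$ has real type and $n\equiv k-\ell+1$ or $k-\ell+2\bmod8$. Let $L_n\coloneqq\ko_n(X_\xi)/W_n(X_\xi)$.
\end{defn}

\begin{prop}\label{structure}
The Bott class acts injectively on $L_*$. Furthermore:
\begin{enumerate}
\item If $n$ is long, $L_n$ is a finite $2$-group generated by at most $2^{|I_0|}$ elements, and $\beta L_n\subset16L_{n+8}$.
\item If $n$ is short, $L_n\to\KO_n(X_\xi)/2$ is injective.
\item Otherwise $L_n=0$.
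\end{enumerate}
\end{prop}
\begin{proof}
We have $X_0=(B\Z/2)_+\simeq\Sph\vee\Sigma X_1$. So in real type
\[
X_\xi\simeq\bigvee_{S\subset I_0}\Sigma^{|S|}\ME_{\ell+|S|,k},
\]
and in complex type $X_\xi$ is this spectrum smashed with $X_2$. Apply Theorem~\ref{DKS} to each of the $2^{|I_0|}$ summands, using Lemma~\ref{complex} in complex type, where $\beta$ acts as the fourth power of the complex Bott class. The suspension by $|S|$ cancels the change in $\ell$, so all summands have the same long and short degrees. By Lemma~\ref{W}(3), $L_*$ is the sum of the groups $\pi_*\overline{\mathcal M}$, suitably shifted.

In a long degree, $\beta$ maps each nonzero cyclic summand injectively into a cyclic group of $16$ times the order. Its image therefore consists of the multiples of $16$. In a short degree, all the groups $L_{n+8j}$ are $\F_2$-vector spaces. Hence so is their colimit $\KO_n(X_\xi)$, into which $L_n$ injects.
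\end{proof}

\subsection{Descending the spiral}\label{ss:descend}
Let $m\ge0$ be divisible by $4$. With its tautological line bundle and a choice of spin structure, $\RP^m$ is a $(-\sigma)$-manifold. Its class in the cyclic group $\ko_m(X_{-1})$ is nonzero in mod $2$ homology, so it is a generator. By Theorem~\ref{DKS}(1) and (2),
\begin{equation}\label{sixteen}
16\,\ko_{m+8}(X_{-1})=\beta\,\ko_m(X_{-1}).
\end{equation}

\begin{defn}
Let $n\ge0$ and $v\in V$ satisfy $n+1+\kappa(v)\equiv0\bmod4$. Choose $c\in\{0,1,2,3\}$ with $c\equiv\kappa(v)+1\bmod4$, so that $4\mid n+c$. Consider the $\ko$-module map
\begin{equation}\label{projmap}
\ko\wedge\Sigma^{-c}X_{-1}\longrightarrow\ko\wedge X_{c-1}\simeq\ko\wedge X_{v^*\xi}\longrightarrow\ko\wedge X_\xi
\end{equation}
given by the zero section of $c\sigma$, a Thom isomorphism, and $v$. Let $\rho_n(v)\in\ko_n(X_\xi)$ be the image of $[\RP^{n+c}]$. Let $Z_n\subset L_n$ be the subgroup generated by the classes $\rho_n(v)$.
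\end{defn}

The zero section map takes the zero locus of a transverse section of $c\sigma$. So $\rho_n(v)$ is represented by $\RP^n\to B\Z/2\xrightarrow{v}BV$. In particular
\begin{equation}\label{evaluate}
\langle pU,\rho_n(v)\rangle=p(v)\qquad\text{for }p\in H^n(BV).
\end{equation}
Pushing~\eqref{sixteen} forward along~\eqref{projmap} gives $16Z_{n+8}\subset\beta Z_n$ for all $n\ge0$.

\begin{thm}\label{long_thm}
If $n\ge0$ is long, then $Z_n=L_n$.
\end{thm}
\begin{proof}
First suppose $n\ge2r$. Let $I_1\coloneqq\{i:a_i\text{ is odd}\}$, which contains $1$. For $S\subset I_0$, define
\[
p_S\coloneqq x_1^{\,j}\prod_{i\in I_1\setminus\{1\}}x_i\ \prod_{i\in S}x_i^2,
\]
where $j$ is chosen to make the degree $n$. Write $p_SU$ as a tensor product of classes in the groups $H^*(X_{a_i})$. By~\eqref{Qformula}, $Q_0$ and $Q_1$ kill every factor except possibly the first, and $Q_0Q_1$ kills the first. Thus $\Theta(p_SU)=0$. By Lemma~\ref{W}(2), the classes $p_SU$ define a homomorphism
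\[
\Pi\colon L_n\longrightarrow(\Z/2)^{2^{|I_0|}}.
\]

For $T\subset I_0$, let $v_T\in V$ have coordinates $1$ on $I_1\cup T$ and $0$ on $I_0\setminus T$. In real type, $\kappa(v_T)=\ell-k$, so $n+1+\kappa(v_T)\equiv0\bmod4$. In complex type, we choose the one remaining coordinate so that this congruence holds. By~\eqref{evaluate}, $\langle p_SU,\rho_n(v_T)\rangle$ is $1$ if $S\subset T$ and $0$ otherwise. This matrix is unitriangular, so $\Pi$ is surjective on $Z_n$.

Since $L_n$ is generated by at most $2^{|I_0|}$ elements, the kernel of $\Pi$ is $2L_n$. Therefore $Z_n+2L_n=L_n$, and $Z_n=L_n$ because $L_n$ is a finite $2$-group.

Now descend. If $n\ge0$ is long and $Z_{n+8}=L_{n+8}$, then Proposition~\ref{structure} gives
\[
\beta L_n\subset16L_{n+8}=16Z_{n+8}\subset\beta Z_n.
\]
Since $\beta$ is injective on $L_n$, we conclude that $L_n=Z_n$.
\end{proof}

\subsection{Arbitrary twists}\label{ss:all}
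Now let $\xi$ be arbitrary. Let $\phi\colon X_{-1}\to\Sigma(B\Z/2)_+\to\Sigma\Sph$ be the zero section of $\sigma$ followed by the map collapsing $B\Z/2$. This is the map underlying the spiral maps $\mathrm{sp}^\phi$ of~\cite{DKS26}. Let $\xi^+$ be the external sum of $\xi$ and $-\sigma$, a virtual representation of $V\times\Z/2$. Then $w_1(\xi^+)\ne0$ and $X_{\xi^+}=X_\xi\wedge X_{-1}$, so $\phi$ induces
\[
\phi_*\colon\ko_{n+1}(X_{\xi^+})\longrightarrow\ko_n(X_\xi).
\]
On manifolds, $\phi_*$ takes the zero locus of a transverse section of the last line bundle.

\begin{prop}\label{lift}\hfill
\begin{enumerate}
\item Every torsion class in $\ko_n(X_\xi)$ is in the image of $\phi_*$.
\item The induced map $\KO_{n+1}(X_{\xi^+})/2\to\KO_n(X_\xi)/2$ is injective.
\end{enumerate}
\end{prop}
\begin{proof}
Let $F$ be the fiber of $\phi$, a spectrum that appears in~\cite{Mah82,Bru99} and~\cite[\S5.3]{DKS26}. The generator of $H^1(\Sigma\Sph)$ pulls back to $xU$, which spans the $Q_1$-homology of $H^*(X_{-1})$. So $H^*(F)=H^*(X_{-1})/\langle xU\rangle$ is $Q_1$-acyclic.

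The cohomology of the Moore spectrum $\Sph/2$ is $Q_0$-acyclic, so $H^*(F\wedge\Sph/2)$ is free. Therefore $\KO\wedge F\wedge\Sph/2\simeq0$. This says that $\phi$ induces an isomorphism on $\KO$-homology with $\Z/2$ coefficients, and (2) follows.

The generators of the free module $H^*(F\wedge\Sph/2)$ have Poincar\'e series
\[
\frac{(1+z)\left(\frac1{1-z}-z\right)}{(1+z)(1+z^2)(1+z^3)}=\frac1{1-z^4}.
\]
So $\ko_*(F\wedge\Sph/2)$ is concentrated in degrees divisible by $4$. Torsion in the finitely generated groups $\ko_*(F)$ would contribute to two consecutive degrees. Hence $\ko_*(F)$ is torsion-free, as was first shown by Mahowald~\cite{Mah82}.

To prove (1), use the exact sequence
\[
\ko_{n+1}(X_{\xi^+})\xrightarrow{\ \phi_*\ }\ko_n(X_\xi)\xrightarrow{\ \delta\ }\ko_n(X_\xi\wedge F).
\]
Let $x$ be torsion. Since $\phi$ is surjective on homology, $\delta$ is induced by a map that is zero on homology. So $\delta x$ is a torsion class with zero image in $H_n(X_\xi\wedge F)$.

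If $w_1(\xi)\ne0$, then $H^*(X_\xi\wedge F)$ is free. The map $\ko_n(X_\xi\wedge F)\to H_n(X_\xi\wedge F)$ is then injective, and $\delta x=0$.

If $w_1(\xi)=0$, let $\Sph\to X_\xi$ be the bottom cell and $\overline X$ its cofiber. Then $H^*(\overline X)$ is $Q_0$-acyclic, so the same argument shows that $\delta x$ maps to zero in $\ko_n(\overline X\wedge F)$. Hence $\delta x$ comes from a class in $\ko_n(F)$. That class is torsion, because $\Sph\to X_\xi$ is a rational equivalence. So it is zero.
\end{proof}

\begin{thm}\label{generation}
Let $n\ge0$, and let $x\in\ko_n(X_\xi)$ be torsion. Suppose either that the image of $x$ in $\KO_n(X_\xi)$ is divisible by $2$, or that $(\kappa_\xi,n)$ is not exceptional. Then $x$ is the sum of a Whitney class and a linear combination of classes of $\xi$-manifolds diffeomorphic to $\RP^n$.
\end{thm}
\begin{proof}
Write $x=\phi_*y$ using Proposition~\ref{lift}(1), and put $\xi^+$ in the normal form of \S\ref{ss:nonor}. The Gauss sum of $\xi^+$ is $1-i$ times that of $\xi$. It is zero in complex type, and it equals $2^{|I_0|}(1+i)^\ell(1-i)^k$ in real type. Thus in real type $\Br(\kappa_\xi)=\ell-k+1$. Comparing definitions, $n+1$ is a short degree for $\xi^+$ if and only if $(\kappa_\xi,n)$ is exceptional.

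If $n+1$ is short, then $x$ maps to zero in $\KO_n(X_\xi)/2$ by hypothesis. By Propositions~\ref{lift}(2) and~\ref{structure}(2), $y$ is a Whitney class. If $n+1$ is neither short nor long, $y$ is a Whitney class by Proposition~\ref{structure}(3). If $n+1$ is long, Theorem~\ref{long_thm} expresses $y$ as a Whitney class plus a combination of the classes $\rho_{n+1}(v)$.

The map $\phi_*$ preserves Whitney classes. On the manifold $\RP^{n+1}$ representing $\rho_{n+1}(v)$, the last line bundle is either tautological or trivial. So $\phi_*\rho_{n+1}(v)$ is represented by $\RP^n$ or by the empty manifold.
\end{proof}

\section{Lifting to $\MTSpin$}\label{s:lift}
We now return to bordism and prove the main theorems. We treat almost spin manifolds in \S\ref{ss:almost}, totally non-spin manifolds in \S\ref{ss:nonspin}, and other finite groups in \S\ref{ss:other}.

\subsection{Almost spin manifolds}\label{ss:almost}
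We use the convention that the $\widehat A$-genus is zero in dimensions not divisible by $4$.

\begin{prop}\label{almost}
Let $M$ be a closed connected almost spin manifold of dimension $n\ge5$ with $\pi_1(M)=V$ and $\widehat A(\widetilde M)=0$. If $\alpha(M)=0$, or if $(\kappa,n)$ is not exceptional, then $M$ has a psc metric.
\end{prop}
\begin{proof}
By Theorem~\ref{bordism_thm}, it suffices to show that $[M]\in\Omega_n^\xi$ is positive at every prime.

Since $\widehat A(\widetilde M)=0$, the class $2[\widetilde M]$ maps to zero in $\KO_n$. It is positive by Theorem~\ref{stolz}(1). By Lemma~\ref{KS}, $[M]$ is positive at every odd prime.

Now localize at $2$, and let $x\in\ko_n(X_\xi)$ be the class of $M$. The transfer $\ko_n(X_\xi)\to\ko_n$ to the universal cover is rationally injective, and it sends $x$ to the class of $\widetilde M$, which is torsion. So $x$ is torsion. If $\alpha(M)=0$, its image in $\KO_n(X_\xi)$ is divisible by $2$ by Lemma~\ref{divisible}. In either case Theorem~\ref{generation} applies.

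The manifold $\RP^n$ has a psc metric, and Theorem~\ref{whitney_thm} takes care of the Whitney class. So $x$ is the image of a bordism class that is positive at $2$. The difference between that class and $[M]$ is positive at $2$ by Theorem~\ref{stolz}(2).
\end{proof}

\begin{cor}\label{gauss_cor}
Let $M$ be a closed connected almost spin manifold of dimension $n\ge5$ with $\pi_1(M)=V$, and suppose $(\kappa,n)$ is not exceptional. Then $M$ has a psc metric if and only if $\widehat A(\widetilde M)=0$. In particular, it has one if $M$ is nonorientable or $4\nmid n$.
\end{cor}
\begin{proof}
Necessity is Lichnerowicz's theorem, and sufficiency is Proposition~\ref{almost}. If $M$ is nonorientable, then $\widetilde M$ has an orientation-reversing diffeomorphism, so $\widehat A(\widetilde M)=0$.
\end{proof}

\begin{exm}
For $\xi=\sigma_1+\dots+\sigma_\ell-\sigma_{\ell+1}-\dots-\sigma_{\ell+k}$ with $(\ell,k)\neq(0,0)$, the $\xi$-manifolds are the spin-$(\ell,k)$ manifolds of~\cite{DKS26}, and $\Br(\kappa)=\ell-k$. Suppose such a manifold is closed and connected, has dimension $n\ge5$, and its map to $BV$ is an isomorphism on $\pi_1$. Then it has a psc metric whenever $n+\ell-k\not\equiv1,2\bmod8$.
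\end{exm}

\subsection{Totally non-spin manifolds}\label{ss:nonspin}
The following result is due to Joachim~\cite{Joa04} and Botvinnik--Rosenberg~\cite{BR05}. We include a short proof that covers the orientable and nonorientable cases together.

\begin{prop}\label{nonspin}
A closed connected totally non-spin manifold $M$ of dimension $n\ge5$ with $\pi_1(M)=V$ has a psc metric.
\end{prop}
\begin{proof}
We first show that the unoriented bordism group $\mathfrak N_m(BV)$ consists of positive classes for $m\ge2$ and every $V$. As an $\mathfrak N_*$-module, $\mathfrak N_*(BV)$ is generated by the products $\RP^{j_1}\times\dots\times\RP^{j_r}$~\cite{CF64}. The ring $\mathfrak N_*$ is generated by even-dimensional projective spaces and Dold manifolds, all of which have psc metrics. So only the tori remain, and it suffices to treat $T^2\to B(\Z/2)^2$. This has the same homology class as the sum of the three copies of $\RP^2$ given by the nonzero elements of $(\Z/2)^2$. The difference therefore lies in $\mathfrak N_2$, which is generated by $\RP^2$.

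If $M$ is nonorientable, let $V'\subset V$ be the kernel of $w_1(M)$, and choose a projection $V\to V'$. The map $M\to B\mathrm O\times BV'$ is $2$-connected, so Theorem~\ref{bordism_thm} applies to $[M]\in\mathfrak N_n(BV')$.

If $M$ is orientable, we need all classes in $\Omega_n^\SO(BV)$ to be positive. We induct on $r$; the case $r=0$ is in~\cite{GL80}. Write $V=V'\times\Z/2$. Taking the submanifold dual to the last coordinate gives an exact sequence
\[
\Omega_n^\SO(BV')\longrightarrow\Omega_n^\SO(BV)\longrightarrow\mathfrak N_{n-1}(BV').
\]
A preimage of $[N]$ is the orientable manifold $P(\det TN\oplus\R)$ with its tautological line bundle. This is a flat circle bundle over $N$, so it has a psc metric if $N$ does. The induction follows.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a closed connected manifold of dimension $n\ge5$ whose fundamental group is an elementary abelian $2$-group. Then $M$ has a psc metric if and only if either $M$ is totally non-spin, or $M$ is almost spin and $\alpha(M)=0$.
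\end{thm}
\begin{proof}
We recalled necessity in \S\ref{ss:index}. If $\alpha(M)=0$, then $\alpha(\widetilde M)=0$, and hence $\widehat A(\widetilde M)=0$. So sufficiency follows from Propositions~\ref{almost} and~\ref{nonspin}.
\end{proof}

\begin{cor}\label{spin_cor}
A closed connected spin manifold of dimension $n\ge5$ with fundamental group $(\Z/2)^r$ has a psc metric if and only if Hitchin's invariant in $\KO_n$ vanishes for each of its $2^r$ spin structures.
\end{cor}
\begin{proof}
The algebra $\R[V]$ is a product of copies of $\R$ indexed by the characters of $V$. The components of $\alpha(M)$ are thus the indices of the Dirac operator twisted by the $2^r$ real line bundles on $M$. These twisted operators are the Dirac operators of the $2^r$ spin structures.
\end{proof}

\subsection{Other finite groups}\label{ss:other}

\begin{thm}\label{sylow_thm}
Let $M$ be a closed connected manifold of dimension $n\ge5$ whose fundamental group $\pi$ is finite with elementary abelian Sylow $2$-subgroups. For each prime $p$, let $M_p$ be the cover corresponding to a Sylow $p$-subgroup. Then $M$ has a psc metric if and only if
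\begin{enumerate}
\item $M$ is totally non-spin, or $M$ is almost spin and $\alpha(M)=0$; and
\item $M_p$ has a psc metric for every odd prime $p$ dividing $|\pi|$.
\end{enumerate}
If the Sylow subgroups of $\pi$ at odd primes are cyclic, then (1) implies (2), so Conjecture~\ref{GLR} holds for $\pi$.
\end{thm}
\begin{proof}
Both conditions are necessary. Condition (1) passes to connected covers, so it implies that $M_2$ has a psc metric by Theorem~\ref{main}. Then so does $\widetilde M$. With (2), this shows that $M_p$ has a psc metric for every prime $p$. Apply Lemma~\ref{KS} to the tangential structure given by the second Moore--Postnikov factorization of $M\to B\mathrm O$. We find that $[M]$ is positive at every prime, and Theorem~\ref{bordism_thm} gives a psc metric.

Finally, suppose (1) holds and $\pi_1(M_p)$ is cyclic of odd order. If $M$ is totally non-spin, then $M_p$ has a psc metric by~\cite{Ros91}. Otherwise $M_p$ is spin, since it has a spin cover of odd degree, and $\alpha(M_p)=0$. It then has a psc metric by~\cite{KS90,BGS97}.
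\end{proof}

\end{document}
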